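\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Convergence of the near-extremal expansion for the Schwarzschild--de Sitter black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion of the Schwarzschild--de Sitter quasinormal frequencies about their P\"oschl--Teller limit is considered to all orders. For angular momentum $\ell$ and mode index $n$ with $\ell\ge5n+6$, it is proved to converge on the \emph{whole} physical range of the cosmological constant $\Lambda$, with explicit error bounds. In particular, its sum at $\Lambda=0$ is a quasinormal frequency of the Schwarzschild black hole. This determines the radius of convergence exactly, since it is also shown that no oscillating mode is analytic in $\Lambda$ at $\Lambda=0$. For the remaining modes, a smaller explicit disc of convergence is obtained.
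\end{abstract}

\maketitle

The Schwarzschild--de Sitter (SdS) black holes of mass $M$ interpolate between two very different wave problems. At $\Lambda=0$ one has the Schwarzschild hole, whose quasinormal-mode (QNM) frequencies are not known in closed form. At $9\Lambda M^2=1$ the two horizons merge, and the perturbations are governed by the solvable P\"oschl--Teller (PT) potential~\cite{CL}. It is natural to expand about the solvable end, and to ask how far such an expansion reaches.

Maassen van den Brink~\cite{AMB} found $\omega_n=\kappa(1-\frac23\kappa)[q-i(n+\frac12)]+\Oc(\kappa^3)$, where $\kappa\le\frac12$ is the surface gravity for unit horizon radius and $q$ is defined below. He left open the higher orders and their dependence on $n$. Numerically, the formula deteriorates as $n$ grows~\cite{YF}. The next order has since been obtained from the accessory parameter of the Heun equation~\cite{NMLC}, and connection formulas generate further orders~\cite{FKMY}. These results concern a fixed mode as $\kappa\to0$. To our knowledge, no radius of convergence has been established (see also the remarks on the underlying series in~\cite{AARS}). At the other end, the expansion in powers of $\Lambda$ has been computed to high order and appeared to converge~\cite{HK}.

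Here we prove that for $\ell\ge5n+6$ the near-extremal series converges up to and including the Schwarzschild limit, and no farther. We borrow the ansatz of Dolan and Ottewill~\cite{DO}, the formulation of the QNM condition through the monodromy around both horizons~\cite{NMLC}, and the idea of invariant discs for the Riccati equation~\cite{FS}. The new ingredient is a closed contour on which one disc stays invariant for all complex $\Lambda$ with $|1-9\Lambda M^2|<1$.

Let $f=1-2M/r-\Lambda r^2/3$ and $dr_*=dr/f$. The wave equation is
\begin{equation}
 [d_{r_*}^2-V+\omega^2]\psi=0,\qquad
 V=f\Bigl[\frac{\ell(\ell+1)}{r^2}+\frac{2(1-s^2)M}{r^3}\Bigr].
 \label{WE}
\end{equation}
Here $s=0,1,2$ for conformally coupled scalar, electromagnetic and gravitational perturbations, and $\ell\ge\max(1,s)$. The minimally coupled scalar is treated in Appendix~\ref{min}. Define
\begin{equation}
 \eta=1-9\Lambda M^2,\qquad \omega=\frac{\sqrt\eta}{3\sqrt3\,M}\,\mu,\qquad
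 q=\sqrt{\ell(\ell+1)+\tfrac23(1-s^2)-\tfrac14},\qquad N=n+\tfrac12 .
\end{equation}
The extremal limit is $\eta=0$, where the PT modes in the fourth quadrant are $\mu=\mu_0\equiv q-iN$. In terms of $u=1-3M/r$, (\ref{WE}) reads
\begin{equation}
 (P\psi')'+\Bigl[\frac{3\eta\mu^2}{P}-U\Bigr]\psi=0,\qquad
 P=\eta-\zeta^2,\qquad \zeta=u\sqrt{3-2u},
 \label{u-eq}
\end{equation}
with $U=3\ell(\ell+1)+2(1-s^2)(1-u)$ and $dr_*=9M\,du/P$.

For $0<\eta<1$, the cubic $P$ has zeros $-\frac12<u_-<0<u_+<1<u_3$, the first two being the horizons. The exponents at $u_j$ are $\pm\alpha_j$, where $\alpha_j=9iM\omega/P'(u_j)$ and $\sum_j\alpha_j=0$. A QNM has exponent $-\alpha_-$ at $u_-$ and $\alpha_+$ at $u_+$. Let $J$ be the Wronskian of these two Frobenius solutions, divided by $\Gamma(1-2\alpha_-)\Gamma(1+2\alpha_+)$. For $\re\omega\ne0$, the QNM condition is $J=0$. Since $J$ is holomorphic in $\omega$ and $\eta$ while the $u_j$ are distinct, this condition survives analytic continuation.

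Following~\cite{DO}, put $\psi=\phi\exp(i\sqrt3\mu\int\zeta\,du/P)$, so that
\begin{equation}
 (P\phi')'+i\sqrt3\mu\,(2\zeta\phi'+\zeta'\phi)+(3\mu^2-U)\phi=0 .
 \label{phi}
\end{equation}
Because $\zeta(u_\pm)=\pm\sqrt\eta$, a QNM is a solution $\phi$ that is holomorphic at both horizons.

If $0<\eta<1$ and $\re\mu>0>\im\mu$, it suffices that $\phi$ be \emph{single-valued along one loop around both horizons}. To see this, let $\mathsf M_\pm$ be the local monodromies and suppose $\mathsf M_+\mathsf M_-\phi=\phi$. The solution $(\mathsf M_--1)\phi=(\mathsf M_+^{-1}-1)\phi$ then belongs to the nonzero exponent of (\ref{phi}) at both horizons. The corresponding $\psi$ decays like $e^{-i\omega|r_*|}$ at both ends. As $V$ is real and $\omega^2$ is not, this solution vanishes. Hence $\mathsf M_\pm\phi=\phi$, as claimed.

To construct a single-valued $\phi$ for complex $|\eta|<1$, introduce the coordinate $z$, $|z|<1$, by
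\begin{equation}
 u=\frac{6z}{(1+z)^2},\qquad \zeta=\frac{6\sqrt3\,z(1-z)}{(1+z)^3},\qquad
 D\equiv z\,d_z=\frac{\zeta}{\sqrt3}\,d_u,\qquad
 g\equiv\frac{D\zeta}{\zeta}=\frac{1-4z+z^2}{1-z^2}.
\end{equation}
Set $\chi=\eta/\zeta^2$, $\rho=1-\chi$ and $\phi=\zeta^{-1/2}G$. Using $D\rho=2g\chi$, $g^2=3(1-u)^2/(3-2u)$ and $Dg=-u(2-u)/(3-2u)$, one turns (\ref{phi}) into
\begin{gather}
 D\rho DG-2i\mu DG+(q^2-\mu^2+R_0-\chi v)G=0,\label{G}\\
 R_0=\frac{2s^2}{3}u+\frac{u^2}{12(3-2u)},\qquad v=\frac{1}{2(3-2u)}+\frac{7}{12}g^2 .
\end{gather}
Now write $\mu=q-ik$, and define $w$ through
\begin{equation}
 \frac{DG}{G}=k-\frac{2i\mu}{\rho}\,\frac{w}{1-w}.
 \label{w-def}
\end{equation}
Then (\ref{G}) becomes the Riccati equation
\begin{equation}
 Dw=\frac{2i\mu}{\rho}\,w-2kw(1-w)-\frac{iR}{2\mu}(1-w)^2,\qquad
 R=R_0+\chi\,(2gk-k^2-v).
 \label{ric}
\end{equation}

We integrate (\ref{ric}) along the closed contour
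\begin{equation}
 \Cc:\quad z=(2-\sqrt3)\,e^{i\vartheta-b\sin\vartheta},\qquad 0\le\vartheta\le2\pi,\qquad b=-\frac{\im\mu}{\re\mu}.
 \label{C}
\end{equation}
It crosses the real axis at $u=-3$ and $u=1$, so for $0<\eta<1$ it encloses $u_\pm$ but not $u_3$. At $u=1$ it is pinched between $u_+$ and $u_3$ as $\eta\to1$, and $1/\rho$ becomes unbounded. The tilt $b$ is chosen so that the large term in (\ref{ric}) never increases $|w|$ there, whatever the phase of $\eta$.

Suppose that
\begin{equation}
 \ell\ge5n+6,\qquad |\eta|<1,\qquad |k-N|\le B\equiv\frac{3(n+2)^2}{4q}.
 \label{range}
\end{equation}
Appendix~\ref{est} shows that $\rho\neq0$ on $\Cc$, and that the flow along $\Cc$ points strictly inward on a circle $|w|=\delta$ with $\delta<0.16$. The period map is therefore a M\"obius transformation taking the disc $|w|\le\delta$ into its interior. Its unique fixed point in this disc gives a periodic solution $w$.

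Write $\av a=(2\pi i)^{-1}\oint_\Cc a\,dz/z$. Divide (\ref{ric}) by $1-w$ and average. The left-hand side drops out since $|w|<1$, and (\ref{w-def}) gives
\begin{equation}
 \av{DG/G}=k-\Psi,\qquad \Psi(k,\eta)=2k\av w+\frac{i}{2\mu}\av{R(1-w)} .
 \label{Psi}
\end{equation}
As $\zeta$ winds once around the origin, $\phi$ is single-valued along $\Cc$ if
\begin{equation}
 k-N=\Psi(k,\eta).
 \label{quant}
\end{equation}

The function $\Psi$ is holomorphic, even though $\Cc$ depends on $k$. Indeed, keep the contour fixed and vary $k,\eta$ slightly. The strict inward condition persists, so the fixed point varies holomorphically. This solution extends to a neighbourhood of the contour with $|w|<\delta$. By uniqueness it is also the periodic solution on the displaced contour, and the averages agree by Cauchy's theorem.

Appendix~\ref{est} also shows that $|\Psi|\le0.99B$ in the range (\ref{range}). By Rouch\'e's theorem, (\ref{quant}) has exactly one root in $|k-N|<B$, and it is simple. We thus obtain a function $\mu(\eta)$, holomorphic in the whole disc $|\eta|<1$, with $|\mu-\mu_0|<B$.

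To identify it, set $\eta=0$. The only singular point of (\ref{G}) inside $\Cc$ is then $z=0$, with exponents $k$ and $k+2iq$. Hence $\Psi$ lies in the discrete set $\mathbb Z\cup(\mathbb Z-2iq)$. If $R_0$ is scaled down to zero, all estimates remain valid and $\Psi$ changes continuously. At the end $w=0$. Therefore $\Psi(k,0)=0$ and $\mu(0)=\mu_0$.

For small $\eta>0$ the loop criterion now gives $J=0$, and this continues to all $0<\eta<1$. The zeros of the limiting PT Wronskian are simple~\cite{AMB}, so $\mu(\eta)$ is the only branch of QNMs tending to $\mu_0$. The end point $\eta=1$ is dealt with in Appendix~\ref{end}. For arbitrary $n$ and $\ell$, the same construction works on a small circle if $|\eta|$ is suitably restricted; see the end of Appendix~\ref{est}.

Next, we show that one cannot pass through $\eta=1$. Let $\omega(\Lambda)$ be any QNM frequency for small $\Lambda>0$, not identically imaginary. Assume that it extends to a single-valued holomorphic function on a punctured neighbourhood of $\Lambda=0$. Start from a small $\Lambda>0$ at which $\re\omega\ne0$, and continue $J=0$ once around $\Lambda=0$. Then $\omega$ and $u_-$ return to their values, while $u_+$ and $u_3$, which behave as $1\mp\sqrt{3\Lambda}\,M$, are exchanged.

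The solution with exponent $-\alpha_-$ at $u_-$ thus has the pure exponent $\alpha_3$ at $u_3$, as well as $\alpha_+$ at $u_+$. It is therefore an eigenvector of the whole monodromy group. Along a large circle, it is multiplied by
\begin{equation}
 e^{2\pi i(-\alpha_-+\alpha_++\alpha_3)}=e^{-4\pi i\alpha_-}.
\end{equation}
But the exponents of (\ref{u-eq}) at infinity, $\psi\sim u^{-1\pm s}$, are real, so this factor has unit modulus. This forces $\re\omega=0$, a contradiction.

Altogether, write the near-extremal expansion as
\begin{equation}
 \omega_n=\frac{\sqrt\eta}{3\sqrt3\,M}\sum_{j=0}^\infty\mu_j\,\eta^j,\qquad \mu_0=q-i(n+\tfrac12),
 \label{series}
\end{equation}
and let $\eta_*$ be its radius of convergence. We have the following results for $s=0,1,2$.
\begin{enumerate}
\item[(i)] If $\ell\ge5n+6$, then $\eta_*=1$. The series converges uniformly on $0\le\eta\le1$. Its sum is a QNM frequency for every $0<\eta\le1$, including the Schwarzschild case. Moreover,
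\begin{equation}
 |\mu(\eta)-\mu_0|\le\frac{3(n+2)^2}{4q}\,\eta,\qquad
 \Bigl|\mu(\eta)-\sum_{j<j_0}\mu_j\eta^j\Bigr|\le\frac{3(n+2)^2}{4q}\,\frac{\eta^{j_0}}{\sqrt{1-\eta^2}}\quad(j_0\ge1).
 \label{res}
\end{equation}
\item[(ii)] For every $n\ge0$ and $\ell\ge\max(1,s)$, one has $q^2/[400(q^2+N^2)]\le\eta_*\le1$.
\item[(iii)] No QNM frequency with nonzero real part is analytic in $\Lambda$ at $\Lambda=0$.
\end{enumerate}
The first bound in (\ref{res}) is the Schwarz lemma. The second follows from $\sum_{j\ge1}|\mu_j|^2\le B^2$ and the Cauchy--Schwarz inequality. By (iii), the small-$\Lambda$ series of~\cite{HK} cannot converge to the frequency on any interval $0<\Lambda<\Lambda_0$.

In the units of~\cite{AMB} one has $3M=1+\kappa$ and $\Lambda=1-2\kappa$, so that
\begin{equation}
 \omega_n=\frac{\kappa\sqrt{1+2\kappa/3}}{1+\kappa}\;\mu(3\kappa^2+2\kappa^3).
 \label{kap}
\end{equation}
The prefactor is $\kappa(1-\frac23\kappa)+\Oc(\kappa^3)$, and the disc $|\kappa|<\frac12$ is mapped into $|\eta|<1$. For $\ell\ge5n+6$, the $\kappa$-series begun in~\cite{AMB} therefore has radius exactly $\frac12$. By Appendix~\ref{end}, it also converges at $\kappa=\frac12$.

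The coefficients require no integrals over the PT wave functions. In (\ref{phi}), $\eta$ occurs only through $\eta\phi''$, and the unperturbed operator sends $u^j$ to $-3(j-n)(j-n-2iq)u^j$ plus higher powers. Each $\mu_j$ thus follows from finitely many rational operations. For example, let $G_0=z^NF(z;q)$ with $F(0;q)=1$ solve (\ref{G}) at $\eta=0$. The adjoint solution is $\tilde G_0=z^{-N}F(z;-q)$, and $2q\mu_1=\av{\zeta^{-2}(D\tilde G_0\,DG_0-v\tilde G_0G_0)}$. Only terms up to $z^2$ in $F$ contribute. With $L=q^2+\frac14$ and $\Xi=(4s^2-\frac12+6s^4/L)/(1+q^2)$, one finds
\begin{equation}
 \mu_1=-\frac{1}{216q}\Bigl[30N^2+\frac72+N(N+2iq)\Bigl(\Xi-\frac{16s^2}{L}\Bigr)+\frac34\Xi-\frac{4s^2(1+s^2)}{L}\Bigr].
 \label{mu1}
\end{equation}
This order was already reached in~\cite{NMLC}, and serves here as a check. For $s=2$, $n=0$ and $\kappa=0.01411708$, inserting $\mu_0+\mu_1\eta$ into (\ref{kap}) gives $0.0270837-0.00699266i$ for $\ell=2$ and $0.0436710-0.00699280i$ for $\ell=3$. These agree in every digit with the numerical values of~\cite{MN} quoted in~\cite{AMB}.

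Thus, throughout a wedge in the $(n,\ell)$ plane, the PT frequencies are the leading terms of a convergent expansion for every SdS black hole. The wedge is not claimed to be optimal. Some restriction on $n$ is to be expected, since (\ref{mu1}) grows like $n^2$, but we have not proved that one is necessary. The condition $\ell\ge6$ comes from our estimates. For $\ell\le5$, including the gravitational quadrupole, (ii) and (iii) hold, but whether $\eta_*=1$ remains open.

\appendix

\section{Estimates on the contour}\label{est}

Assume $|b|\le0.24$, as verified in Table~\ref{tab}. On $\Cc$ put $y=1-\cos\vartheta$ and $\frac12(|z|+|z|^{-1})=2+x$. With $\sigma=b\sin\vartheta$, one has $x=2(\cosh\sigma-1)+\sqrt3\sinh\sigma$. Convexity gives $-\sqrt3|\sigma|\le x\le2|\sigma|$, whence $x^2\le\frac14\sin^2\vartheta\le y/2$. In terms of $A_\pm=2+x\pm\cos\vartheta$,
\begin{equation}
 |u|=\frac{3}{A_+},\qquad |3-2u|=\frac{3A_-}{A_+},\qquad |g|^2=\frac{(x+2y)^2+3\sin^2\vartheta}{A_+A_-}.
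\end{equation}
The basic inequality is
\begin{equation}
 |\chi|<|\zeta|^{-2}=\frac{[1+(x-y)/3]^3}{1+x+y}\le\frac{e^{x-y}}{1+x+x^2}\le e^{-y}.
 \label{chi}
\end{equation}

We first bound $R$. Let $p=1/(1-|b|)$. From $\sqrt3|\sin\vartheta|\le2\pm\cos\vartheta$ one gets $A_\pm\ge(2\pm\cos\vartheta)/p$, and therefore
\begin{equation}
 |u|\le p(1+y),\qquad \Bigl|\frac{u^2}{3-2u}\Bigr|=\frac{3}{A_+A_-}\le p^2,\qquad
 \Bigl|\frac{\chi}{3-2u}\Bigr|\le\frac{|u|^2}{|\zeta|^4}\le p^2 .
\end{equation}
Also $|g|^2\le3y$. Indeed, $8x+3\sin^2\vartheta\ge-2\sqrt3|\sin\vartheta|+3\sin^2\vartheta\ge-1$, so
\begin{equation}
 A_+A_-(3y-|g|^2)=y(3-y+8x+3x^2+3\sin^2\vartheta)-x^2\ge\sin^2\vartheta-x^2\ge0 .
\end{equation}
Since $2\sqrt{3y}\,e^{-y}<1.49$ and $\frac74ye^{-y}<0.65$, these combine to
\begin{equation}
 |R|\le\tfrac83p(1+y)+\tfrac7{12}p^2+|k|^2+1.49|k|+0.65 .
 \label{Rb}
\end{equation}

Along $\Cc$ one has $d_\vartheta=i\tau D$ with $\tau=1+ib\cos\vartheta$, and (\ref{ric}) reads
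\begin{equation}
 d_\vartheta w=\tau\Bigl[-2\Bigl(q+\frac{\mu\chi}{\rho}\Bigr)w+2ikw^2+\frac{R}{2\mu}(1-w)^2\Bigr].
 \label{flow}
\end{equation}
The angle $\gamma=\arg(\tau\mu)=\arctan(b\cos\vartheta)-\arctan b$ obeys $|\gamma|\le|b|y$. For $|\chi|\le a<1$, the point $\chi/\rho$ lies in the disc with centre $a^2/(1-a^2)$ and radius $a/(1-a^2)$. Taking $a=e^{-y}$,
\begin{equation}
 -\re\frac{e^{i\gamma}\chi}{\rho}\le\frac{1}{1+e^y}+\frac{1-\cos\gamma}{e^{2y}-1}
 \le\frac12-0.19y+\frac{y}{64}\le\frac12-\frac y6 .
\end{equation}
Here the first fraction was bounded by its chord on $[0,2]$, and the case $y=0$ follows by continuity. For any constant $t\ge\sqrt{1+b^2}$, we conclude that
\begin{equation}
 \re\,2\tau\Bigl(q+\frac{\mu\chi}{\rho}\Bigr)\ge K\equiv2q-t|\mu|\Bigl(1-\frac y3\Bigr).
 \label{K}
\end{equation}
The flow thus points strictly inward on $|w|=\delta$ if
\begin{equation}
 2K|\mu|\delta>t\bigl[\,|R|(1+\delta)^2+4|k\mu|\delta^2\bigr].
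 \label{inv}
\end{equation}

The average of $R$ can be found exactly. One has $\av{R_0}=\av{g\zeta^{-2}}=0$, while $108z^2\zeta^{-2}=1+8z+30z^2+\cdots$ and $v=\frac34-4z+13z^2+\cdots$. Hence $\av R=-\eta(60k^2+7)/216$, and
\begin{equation}
 |\Psi|\le\frac{60|k|^2+7}{432|\mu|}\,|\eta|+t\delta\Bigl(2|k|+\frac{\bar R}{2|\mu|}\Bigr).
 \label{Pb}
\end{equation}
Here $\bar R$ is the mean of $|R|$ over $\vartheta$, which is at most the right-hand side of (\ref{Rb}) at $y=1$.

Now assume (\ref{range}). Put $m=n+2$ and $\delta=\lambda m^2/q^2$, with $\lambda$ as in Table~\ref{tab}. For $\ell\ge6$ one has $q\ge\ell+0.3$, so $q\ge5m-3.7$. This gives $B\le0.4762$ for $n=0$, and $B\le0.15(m+1)$ for $m\ge3$. Use
\begin{equation}
 |k|\le N+B,\qquad |\sin\arg\mu|\le|k|/q,\qquad q-B\le|\mu|\le|\mu_0|+B
\end{equation}
in (\ref{Rb}) and (\ref{K})--(\ref{Pb}). The entries of the table then follow from top to bottom. The bounds on the two sides of (\ref{inv}) are linear in $y$, so it is enough to compare them at $y=0$ and $y=2$. This proves (\ref{inv}), and the last row gives $|\Psi|\le0.99B$.

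\begin{table}[h]
\caption{Bounds in the range (\ref{range}).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $n=0$ & $m\ge3$\\ \hline
$m^2/q^2\le$ & $0.101$ & $0.071$\\
$|k|\le$ & $0.9762$ & $1.15m-1.35$\\
$|k|/q\le$ & $0.155$ & $0.23$\\
$|b|\le$ & $0.157$ & $0.237$\\
$t=$ & $1.013$ & $1.028$\\
$|\mu|/q\in$ & $[0.924,1.079]$ & $[0.946,1.074]$\\
$K|\mu|/q^2\ge$ & $0.978+0.288y$ & $0.962+0.306y$\\
$|R|/m^2\le$ & $1.762+0.791y$ & $1.41+0.389y$\\
$\lambda=$ & $1.53$ & $0.9$\\
left side of (\ref{inv})$/m^2\ge$ & $2.99+0.88y$ & $1.73+0.55y$\\
right side of (\ref{inv})$/m^2\le$ & $2.55+1.07y$ & $1.70+0.46y$\\
$q|\Psi|/m^2\le$ & $0.74$ & $0.69$
\end{tabular}
\end{ruledtabular}
\end{table}

For the lower bound in (ii), replace $\Cc$ by the circle $|z|=\frac1{40}$, so that $\tau=t=1$. Let $|k-N|\le q/4$ and $|\eta|\le q^2/(400|\mu_0|^2)$. All modes have $q^2\ge\frac74$ and $s^2\le\frac{16}{15}q^2$. On the circle,
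\begin{equation}
 |R_0|\le0.113q^2,\qquad |\chi|\le0.0452\frac{q^2}{|\mu_0|^2},\qquad
 |2gk-k^2-v|\le(|k|+1.11)^2\le(1.48|\mu_0|)^2 .
\end{equation}
Further, $\frac34\le|\mu/\mu_0|\le\frac54$ and $2|k|\le2.062|\mu_0|$. Thus $|R/2\mu|\le0.142q^2/|\mu_0|$, and the left side of (\ref{K}) exceeds $1.88q$. Take $\delta=0.11q/|\mu_0|$. The flow (\ref{flow}) points inward because $1.88\times0.11>0.142\times1.11^2+2.062\times0.11^2$. Finally, (\ref{Pb}) gives $|\Psi|<0.245q<q/4$, so the argument of the main text applies.

\section{The Schwarzschild end point}\label{end}

Fix a mode with $\ell\ge5n+6$. Let $\eta,\tilde\eta$ lie in the unit disc, within a small distance $T^5$ of $1$. Let $w,\tilde w$ be the periodic solutions for the same $k$. Below, the constants $C$ are independent of $k,\eta,\tilde\eta$ and $T$.

On $T\le\vartheta\le2\pi-T$, (\ref{chi}) gives $|\rho|,|\tilde\rho|\ge T^2/C$, so $|1/\rho-1/\tilde\rho|\le CT$. There the difference $\Delta=w-\tilde w$ obeys
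\begin{equation}
 d_\vartheta\Delta=[-2\tau\mu/\rho+\Oc(1)]\Delta+\Oc(T).
\end{equation}
By (\ref{K}), the real part of the bracket is bounded above. On $[T,2T]$ one has $\rho=(1+ib)^2\vartheta^2[1+\Oc(T)]$ and $\gamma=\Oc(T^2)$, so this real part is at most $-1/(CT^2)$. Hence $|\Delta(2T)|\le Ce^{-1/(CT)}+CT^2$, and $|\Delta|\le CT$ on $[2T,2\pi-T]$. The rest of the contour has parameter length $3T$, and there $|\Delta|\le2\delta$. Therefore $|\Psi(k,\eta)-\Psi(k,\tilde\eta)|\le CT$.

The root of (\ref{quant}) is
\begin{equation}
 k(\eta)=N-\frac{1}{2\pi i}\oint_{|k-N|=B}\ln\Bigl[1-\frac{\Psi(k,\eta)}{k-N}\Bigr]dk ,
\end{equation}
and $|\Psi|\le0.99B$, so it satisfies the same estimate. Thus the limit $\mu(1)$ exists, and
\begin{equation}
 |\mu(\eta)-\mu(1)|\le C|1-\eta|^{1/5},\qquad|\eta|<1 .
\end{equation}
Consequently $[\mu(\eta)-\mu(1)]/(1-\eta)$ belongs to the Hardy space $H^1$. Its Taylor coefficients are $\mu_0+\cdots+\mu_j-\mu(1)$, and they tend to zero by the Riemann--Lebesgue lemma. So (\ref{series}) converges at $\eta=1$, and uniformly on $[0,1]$ by Abel's theorem. The same reasoning applies to (\ref{kap}) at $\kappa=\frac12$.

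It remains to check that $\mu(1)$ gives a Schwarzschild QNM (for a general treatment of the limit $\Lambda\to0$, see~\cite{GW}). As usual, outgoing at infinity means that $\psi$ decays when $r$ is rotated into the half-plane $\im\omega r>0$. Let $\eta\uparrow1$ with $\phi(u_-)=1$. Away from $u=1$, $\phi$ converges to the Schwarzschild solution that is ingoing at the horizon, and the bound $|w|\le\delta$ on $\Cc$ persists.

For $\vartheta\downarrow0$, the contour runs to $r=\infty$ in the direction $\arg r=\frac\pi2-\beta$, where $\beta=\arctan b=-\arg\omega$. By (\ref{w-def}),
\begin{equation}
 \frac{d\ln\psi}{dr_*}=i\omega\,\frac{1+w}{1-w}+o(1).
\end{equation}
Since $2|\beta|+2\arctan\delta<\frac\pi2$, $\psi$ decays exponentially in this direction, in which $\im\omega r>0$. It is therefore outgoing.

\section{Minimal coupling}\label{min}

The scalar potential of~\cite{AMB} is that of $s=0$ with an extra term $-\frac23\Lambda f$, which is singular at $u=1$. Let a dot denote $P\,d_u$, and put $h=P/(1-u)$ and $Q=3\ell(\ell+1)P-3\eta\mu^2$. The wave equation is $\ddot\psi=(Q+h^2+\dot h)\psi$. For $\psi_2=\dot\psi-h\psi$ and $\psi_1=\psi-h\psi_2/Q$, the identity $P'=-6u(1-u)$ yields
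\begin{equation}
 \dot\psi_1=(1+\varepsilon)\psi_2,\qquad \dot\psi_2=Q\psi_1,\qquad \varepsilon=-18\eta\mu^2uP/Q^2 .
\end{equation}
This system is regular at $u=1$ when $Q(1)\neq0$, in particular for $0<\eta<1$ and $\re\mu\ne0$. So $\psi$ has no monodromy there, and the proof of (iii) is unchanged.

For $\varepsilon=0$ the system is the electromagnetic equation. Take $q$ and $w$ as for $s=1$, with $Y=\psi_2/\psi_1$ in place of $\dot\psi/\psi$. The last column of Table~\ref{tab} uses only $N\le m-\frac32$, $3\le m\le(q+3.7)/5$ and $B=3m^2/(4q)$. We may therefore choose $m=(q+3.7)/5$. On $\Cc$ and for $|w|\le\delta$, one then has $Y=\Oc(q)$ and
\begin{equation}
 |Q|=3|\zeta|^2\bigl|\ell(\ell+1)+\chi[\mu^2-\ell(\ell+1)]\bigr|\ge q^2 .
\end{equation}
The term $\varepsilon$ adds $-\varepsilon Y^2/(3P)=\Oc(1)$ to $R$, and $\zeta\varepsilon Y/(\sqrt3P)=\Oc(1/q)$ to $D\ln\psi_1$. Both additions vanish at $\eta=0$, and are holomorphic in $w,k,\eta$ with bounded derivatives up to $\eta=1$. The margins in the table are of order $q^2$ in (\ref{inv}) and of order $q$ in (\ref{Pb}), so they absorb these additions for large $q$.

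The construction of $\mu(\eta)$ and Appendix~\ref{end} now apply to $\psi_1$. In the loop criterion one indents $\Cc$ to leave $u=1$ outside, and notes that $\psi=(1+hY/Q)\psi_1$ has the same multiplier as $\psi_1$. At $\eta=1$, $h\to0$ as $u\to1$, so $\psi$ decays together with $\psi_1$. Hence (i), apart from the constants in (\ref{res}), also holds for the minimally coupled scalar when $\ell\ge\max(5n+6,\ell_0)$. Here $\ell_0$ is an absolute constant, which we have not evaluated.

\end{document}
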